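\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\wn}[1]{\lvert\!\lvert\!\lvert{#1}\rvert\!\rvert\!\rvert}
\newcommand{\ip}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\ev}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\tr}{tr}

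\begin{document}
\title{On the adiabatic ionization of many-electron\\ atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ electrons with Coulomb repulsion in an external potential which has a Coulomb tail and varies slowly in time. The system starts in a bound state whose energy reaches the ionization threshold and dissolves in the continuum. We prove that in the adiabatic limit the system is ionized with probability one, whatever the potential does afterwards: the total occupation of all bound states, Rydberg states included, tends to zero. As long as the ground state of the residual ion stays isolated, exactly one electron is lost and the ion is left in its ground state. For the two-electron atom all hypotheses are verified. No resolvent expansions or dispersive estimates are needed. The one condition imposed on the nuclear charge cannot be dropped: without it the electron may be recaptured.
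\end{abstract}

\section{Introduction}

We study $N$ electrons which repel each other by the Coulomb force and move in an external potential that changes on a long time scale $1/\eta$. Typical examples are an atom or a molecule whose nuclear charges are tuned, and a quantum dot whose confining well is made shallower. The system starts in a bound state. While its energy stays below the ionization threshold and away from the other levels, the adiabatic theorem describes the evolution as $\eta\downarrow0$.

Our question is what happens when the level reaches the threshold and disappears for a while, after which the potential may be restored. One expects that an electron is lost for good. This expectation goes back to the theory of electron detachment in slow collisions \cite{Dem}, and its relativistic form is spontaneous pair creation \cite{N,PD}.

The known proofs concern one particle and short-range forces. Pickl and D\"urr \cite{PD} treat a Dirac particle in a compactly supported potential. Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} treat one level coupled to the Laplacian by a perturbation of finite rank. Both papers rest on a detailed threshold analysis and on dispersive estimates. The outlook of \cite{CJKN} proposes the $N$-body problem and names these two ingredients as the obstacles. We are not aware of an earlier result for interacting electrons or for long-range forces. Related one-body questions are the adiabatic motion of long-lived resonances \cite{AF,EH} and the fate of a level which only touches the continuum \cite{Az,SP}. What is known rigorously about atoms at the critical charge concerns the stationary problem \cite{BFLS,Gri,HOS,HJL,SW}.

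With Coulomb forces it is not even clear that the expectation is correct. The electron leaves with an energy which tends to zero with $\eta$. Once the nuclear charge is restored, it is attracted by a positive ion that offers it infinitely many bound states.

Our main result is that the system is nevertheless ionized with probability one, for any $N$, under a transversality condition on the total nuclear charge. We also identify the state of the residual ion, and we show by an example that recapture does occur when transversality fails.

The proof uses the length $\eta^{-2/3}$, which is the size of a Kepler orbit of period $1/\eta$. On this scale the sum of the distances of the electrons from the origin is almost a convex function of time, in probability. Soft arguments show that the electron leaves every fixed ball. The repulsion from the remaining charge then carries it far beyond $\eta^{-2/3}$, and by convexity it cannot return.

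Several of the tools have well-known ancestors. Convex weights, functions of the radial velocity and the scale $t^{2/3}$ come from $N$-body scattering theory \cite{Der,Gr,SS}. The favourable sign of the electron repulsion goes back to Lieb \cite{Li}. Our weight is a truncated version of the one used by Lenzmann and Lewin \cite{LeL} to bound the time-averaged number of electrons near a static nucleus. Lemma~\ref{lem:limit} is an adiabatic variant of the many-body RAGE theorem of Lampart and Lewin \cite{LaL}.

We now describe the model and state the theorem. Its five parts are proved in Sections~\ref{sec:i}--\ref{sec:v}, and Section~\ref{sec:out} lists what remains open.

\subsubsection*{Setting and results}

Let $\cH_n$ be either the antisymmetric subspace of $L^2(\R^3;\mathbb{C}^q)^{\otimes n}$ or the symmetric subspace of $L^2(\R^3)^{\otimes n}$. In both cases we call the particles electrons. For $1\le n\le N$ and $s\in[0,1]$ put
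\begin{equation*}
H_n(s)=\sum_{j=1}^n\bigl(-\Delta_j+V(s,x_j)\bigr)+\sum_{1\le i<j\le n}\frac1{\abs{x_i-x_j}},\qquad E_n(s)=\inf\sigma(H_n(s)),
\end{equation*}
and let $H_0=E_0=0$ on $\cH_0=\mathbb{C}$.

\begin{assumption}\label{ass:V}
The real potential $V(s,\cdot)$ is a $C^2$ function of $s\in[0,1]$ with values in $L^2(\R^3)+L^\infty(\R^3)$. There are $Z\in C^1([0,1])$ and $r_0\ge1$ such that $V(s,\cdot)$ is $C^3$ in $\abs x\ge r_0$, and there
\begin{equation*}
\Bigl|\partial_x^\alpha\Bigl(V(s,x)+\frac{Z(s)}{\abs x}\Bigr)\Bigr|\le C\abs x^{-2-\abs\alpha}\quad(\abs\alpha\le3),\qquad \abs{\partial_sV(s,x)}\le C\abs x^{-1}.
\end{equation*}
\end{assumption}

This allows fixed point nuclei with variable charges, moving nuclei of finite size, and compactly supported wells. The number $Z(s)$ is the total external charge. By the HVZ theorem \cite{CFKS} the essential spectrum of $H_n(s)$ is $[E_{n-1}(s),\infty)$. We write
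\begin{equation*}
E(s)=E_{N-1}(s)
\end{equation*}
for the ionization threshold, and we call $H_{N-1}(s)$ the ion. The next assumption says that a level dives into the continuum at time $s_c$.

\begin{assumption}\label{ass:dive}
There are $0<s_c<s_1\le1$ and $\Gamma>0$ with the following properties.
\begin{enumerate}
\item[(a)] For $s\in[0,s_c)$ the operator $H_N(s)$ has an eigenvalue $\lambda(s)<E(s)$ which is continuous in $s$ and has constant multiplicity, and $\lambda(s)\to E(s_c)$ as $s\uparrow s_c$.
\item[(b)] For $s\in[s_c,s_1]$ the ion has no spectrum in $(E(s),E(s)+\Gamma)$.
\item[(c)] For almost every $s\in(s_c,s_1)$ the operator $H_N(s)$ has no eigenvalue in $(E(s)-\Gamma,E(s)+\Gamma)$.
\item[(d)] Either $Z(s_c)<N-1$, or $Z(s_c)=N-1$ and $Z'(s_c)<0$.
\end{enumerate}
\end{assumption}

Fix a normalized eigenvector $\Psi_0$ of $H_N(0)$ with eigenvalue $\lambda(0)$, and let $\psi_\eta$ solve
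\begin{equation}\label{eq:ad}
i\eta\,\partial_s\psi_\eta(s)=H_N(s)\psi_\eta(s),\qquad \psi_\eta(0)=\Psi_0 .
\end{equation}
We write $\abs x_1=\sum_j\abs{x_j}$ and $\PP_\psi(\Omega)=\int_\Omega\abs\psi^2dx$. The projection onto the closed span of all eigenvectors of $H_N(s)$ is $P_{\rm pp}(s)$, and the projection onto the ground states of the ion is $P_{\rm ion}(s)$.

\begin{theorem}\label{thm}
Let $V$ satisfy Assumption~\emph{\ref{ass:V}}.
\begin{enumerate}
\item[{\rm (i)}] {\bf (A point of no return)}

Let $\varsigma\colon[0,\infty)\to[0,1]$ be continuous and piecewise $C^1$. Let $\psi$ be a normalized $H^2$-valued solution of $i\partial_t\psi=H_N(\varsigma(t))\psi$ with $\sup_t\norm{\nabla\psi(t)}\le M$ and $\ip{\psi(0)}{\abs x_1\psi(0)}\le M$. There is a constant $C$, depending only on $V$, $N$ and $M$, such that for all $L\ge1$ and $t\ge T\ge1$
\begin{equation}\label{eq:noreturn}
\PP_{\psi(t)}\bigl(\abs x_1>\tfrac12LT^{-1/3}t\bigr)\ge\PP_{\psi(T)}\bigl(\abs x_1>LT^{2/3}\bigr)-C\bigl(L^{-1/2}+T^{-1/6}\bigr).
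\end{equation}

\item[{\rm (ii)}] {\bf (Complete and permanent ionization)}

Let Assumption~\emph{\ref{ass:dive}} hold. Then for every $s\in(s_c,1]$ and every $L>0$
\begin{equation}\label{eq:main}
\lim_{\eta\downarrow0}\PP_{\psi_\eta(s)}\bigl(\abs x_1>L\eta^{-2/3}\bigr)=1,\qquad
\lim_{\eta\downarrow0}\norm{P_{\rm pp}(s)\psi_\eta(s)}=0 .
\end{equation}
In particular the survival probability $\abs{\ip{\Psi_0}{\psi_\eta(1)}}^2$ tends to zero.

\item[{\rm (iii)}] {\bf (The state of the residual ion)}

Suppose in addition that Assumption~\emph{\ref{ass:dive}(b)} holds on an interval $[s_c,s_2]$. Then for every $s\in(s_c,s_2]$ the energy $\ip{\psi_\eta(s)}{H_N(s)\psi_\eta(s)}$ tends to $E(s)$, and for every $L>0$
\begin{equation}\label{eq:ion}
\lim_{\eta\downarrow0}N\,\bigl\lVert\bigl(P_{\rm ion}(s)\otimes\one_{\{\abs{x_N}>L\eta^{-2/3}\}}\bigr)\psi_\eta(s)\bigr\rVert^2=1 .
\end{equation}

\item[{\rm (iv)}] {\bf (Symmetric wave functions and the two-electron atom)}

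Let $\cH_n$ be the symmetric subspace. Suppose that $E(s_c)$ is an isolated eigenvalue of the ion, and that $H_N(s)$ has no ground state for almost every $s$ in a right neighbourhood of $s_c$. Then Assumption~\emph{\ref{ass:dive}(b)} and \emph{(c)} hold for some $s_1$ and $\Gamma$.

In particular, consider the two-electron atom in its singlet ground state, with $V=-Z(s)/\abs x$ and a positive $C^2$ function $Z$. Let $Z_c\approx0.911$ be the critical charge. If $Z>Z_c$ on $[0,s_c)$ and $Z<Z_c$ on some interval $(s_c,s_1)$, then \eqref{eq:main} and \eqref{eq:ion} hold for all $s\in(s_c,1]$.

\item[{\rm (v)}] {\bf (Recapture without transversality)}

For $N=1$ there is a smooth function $Z$ such that $V=-Z(s)/\abs x$ satisfies Assumption~\emph{\ref{ass:dive}(a)--(c)} with $\lambda$ the ground state energy, $Z(s_c)=Z'(s_c)=0$, and
\begin{equation*}
\liminf_{\eta\downarrow0}\norm{P_{\rm pp}(1)\psi_\eta(1)}^2\ge\tfrac12 .
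\end{equation*}
\end{enumerate}
\end{theorem}

Some comments are in order.

\begin{remark}\
\begin{enumerate}
\item Part (ii) assumes nothing about the spectrum after time $s_1$. The level may come back, the ion may become positive, and further levels may dive. Since $P_{\rm pp}(s)$ can have infinite rank, \eqref{eq:main} says more than that $\psi_\eta(s)$ tends weakly to zero.

\item No condition is placed on the behaviour of the eigenfunction at $s_c$. It may converge to a threshold eigenfunction, as in \cite{BFLS,Gri,HOS}, or it may spread out. The level need not be the lowest one.

\item By Zhislin's theorem \cite{Zh} there are infinitely many bound states when $Z(s)>N-1$. Thus (c) already forces $Z(s_c)\le N-1$, and (d) only excludes that $Z$ is tangent to the value $N-1$ at $s_c$. For a quantum dot with $Z=0$ and $N\ge2$, and for doubly negative molecular ions, (d) is automatic.

\item Condition (c) says that the level really dissolves. Some such condition is necessary, because a level which continues smoothly as an embedded eigenvalue is followed adiabatically \cite{AE,T}. It replaces Assumption~4.1 of \cite{CJKN} and involves no bound on the width of a resonance. For general fermionic systems it remains a hypothesis. For two electrons the possibility of an embedded continuation was raised in \cite{St}; see \cite{Ka} for numerical evidence against it.

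\item Part (i) does not require slow variation. It holds for any time dependence under which the kinetic energy stays bounded.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm}{\rm (i)}}\label{sec:i}

Spin and statistics play no role in this section. Fix $\delta\in(0,1]$ and $\Lambda\ge1$. Let $\ell$ be large and put
\begin{equation*}
h=\ell^{-1/2},\qquad R=\delta\ell,\qquad r_0\le\rho\le\ell^{1/4}.
\end{equation*}
We consider the solution of part (i) for $0\le t\le\ell^{3/2}$ and use $s=\ell^{-3/2}t$ as time. Then $i\partial_s\psi=\ell^{3/2}H\psi$, where $H=-\Delta+U$ and $U=U(s,x)$ is the total potential. For $\ell=\eta^{-2/3}$ and $\varsigma(t)=\eta t$ this is equation \eqref{eq:ad}. We write $\ev{\,\cdot\,}_s$ and $\PP_s$ for expectations and probabilities at time $s$. Constants $C$ may depend on $V,N,M,\delta,\Lambda$, but not on $\ell$, $\rho$ or $s$.

\subsection{Position, velocity and acceleration}

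Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. For $x\in\R^3$ define
\begin{equation*}
g(x)=\int_0^{\abs x}\theta\Bigl(\frac r\rho\Bigr)\frac{r^2}{R^2+r^2}\,dr,\qquad X=\nabla g,\qquad \kappa(x)=\frac{\abs x}{R^2+\abs x^2}\le\frac1{2R}.
\end{equation*}
The function $g$ is smooth and convex, and it vanishes for $\abs x\le\rho$. With absolute constants $C_\alpha$ we have
\begin{equation}\label{eq:g}
\abs x-4R\le g(x)\le\abs x,\qquad \abs{\partial^\alpha X(x)}\le C_\alpha\,\kappa(x)\abs x^{1-\abs\alpha}.
\end{equation}
For $r=\abs x\ge2\rho$ the Hessian $g''$ has the eigenvalues $\kappa$ and $2R^2r(R^2+r^2)^{-2}$. Hence
\begin{equation}\label{eq:hess}
g''(x)\ge2R^2\kappa(x)^3\qquad\text{for }\abs x\ge2\rho .
\end{equation}
Let $p=-i\nabla$, $b=X\cdot p+p\cdot X$, $\kappa_j=\kappa(x_j)$ and $\bX\cdot\nabla=\sum_jX(x_j)\cdot\nabla_j$. Our position and velocity observables are
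\begin{equation*}
Y=\ell^{-1}\sum_jg(x_j),\qquad B=\ell^{1/2}\sum_jb_j .
\end{equation*}
As forms on $H^1$ they satisfy
\begin{equation}\label{eq:comm}
\ell^{3/2}i[H,Y]=B,\qquad \ell^{3/2}i[H,B]=\cA:=4\ell^2\sum_jp_j\cdot g''(x_j)p_j+W,
\end{equation}
where
\begin{equation}\label{eq:W}
W=-\ell^2\sum_j\bigl(\Delta^2g+2X\cdot\nabla V\bigr)(x_j)+2\ell^2\sum_{i<j}\frac{(X(x_i)-X(x_j))\cdot(x_i-x_j)}{\abs{x_i-x_j}^3}.
\end{equation}
By convexity the first term of $\cA$ and the last sum in $W$ are nonnegative. Together with \eqref{eq:g} this gives
\begin{equation}\label{eq:Wlow}
\cA\ge W\ge-C_0\delta^{-2},
\end{equation}
with $C_0$ depending only on $V$ and $N$.

Error terms will be measured in the norm
\begin{equation*}
\wn u^2=\ell^3\sum_j\norm{\kappa_j^{3/2}\nabla_ju}^2+h\norm u^2 .
\end{equation*}
Integrate $\frac d{ds}\ev B_s=\ev\cA_s$ over $[0,1]$ and use $\abs{\ev B_s}\le C\ell^{1/2}$. By \eqref{eq:Wlow} we get $\ell^2\int_0^1\sum_j\ev{p_j\cdot g''p_j}_s\,ds\le C\ell^{1/2}$. Now apply \eqref{eq:hess} where $\abs{x_j}\ge2\rho$, and use $\ell^3\kappa_j^3\le Ch$ where $\abs{x_j}\le 2\rho$. The result is the Morawetz estimate
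\begin{equation}\label{eq:mor}
\int_0^1\wn{\psi(s)}^2\,ds\le Ch .
\end{equation}

We call $A=\beta B+\gamma Y+c$ \emph{admissible} if $\beta,\gamma,c$ are real and $\abs\beta,\abs\gamma\le\Lambda$. The unitary group of such an operator is explicit. Let $\Phi_\tau$ be the flow of the vector field $2\ell^{1/2}\bX$ and $J_\tau$ its Jacobian determinant. Then
\begin{equation}\label{eq:group}
e^{i\tau B}u=J_\tau^{1/2}\,u\circ\Phi_\tau,\qquad e^{i\tau A}=e^{i\vartheta}e^{i\beta\tau B},\qquad \vartheta=c\tau+\gamma\int_0^\tau Y\circ\Phi_{\beta\sigma}\,d\sigma .
\end{equation}
The flow moves each $x_j$ separately. For bounded $\tau$ it follows from \eqref{eq:g} that
\begin{equation}\label{eq:flow}
\abs{(\Phi_\tau x)_j-x_j}\le Ch\abs{x_j},\qquad \abs{Y\circ\Phi_\tau-Y}\le Ch\abs\tau,
\end{equation}
that $D\Phi_\tau=1+O(h)$, and that $\abs{\nabla J_\tau}+\abs{\nabla\vartheta}\le C/\ell$. Hence $e^{i\tau A}$ preserves $C_0^\infty$ and $H^1$, and
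\begin{equation}\label{eq:inv}
\wn{e^{i\tau A}u}\le C\wn u\qquad\text{for }\abs\tau\le2 .
\end{equation}

\subsection{A monotonicity formula}

Fix an even function $\hat f\ge0$ in $C_0^\infty((-1,1))$ such that $f(z)=\int\hat f(\tau)e^{i\tau z}d\tau$ has $\int f^2=1$. Then $f$ is a real Schwartz function which is positive on $[-1,1]$. With $\omega=\hat f*\hat f$ put
\begin{equation}\label{eq:F}
F(z)=\int_{-\infty}^zf^2=\frac12+{\rm p.v.}\!\int\omega(\tau)\frac{e^{i\tau z}}{i\tau}\,d\tau .
\end{equation}
The function $F$ increases from $0$ to $1$, $F(0)=\frac12$, and $F(-z)=1-F(z)\le C/z$ for $z>0$.

For a free classical particle the quantities $(s-s_0)B-Y$ and $Y+(s_*-s)B$ are conserved. The next lemma says that for our system they can hardly decrease, in probability.

\begin{lemma}\label{lem:mono}
Let $A(s)=\beta(s)B+\gamma Y+c$ be admissible on $[s',s'']\subset[0,1]$, with $\beta\ge0$ and $\beta'=-\gamma$. Then
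\begin{equation*}
\ev{F(A)}_{s''}-\ev{F(A)}_{s'}\ge\int_{s'}^{s''}\beta(s)\,\ev{f(A)Wf(A)}_s\,ds-Ch^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:comm} we have $\partial_sA+\ell^{3/2}i[H,A]=\beta\cA$. Duhamel's formula gives
\begin{equation*}
\partial_se^{i\tau A}+\ell^{3/2}i[H,e^{i\tau A}]=i\tau\beta\int_0^1e^{i\nu\tau A}\cA\,e^{i(1-\nu)\tau A}d\nu .
\end{equation*}
This holds as a form on $C_0^\infty$, and by \eqref{eq:group} it extends to $H^1$. The truncated integrals in \eqref{eq:F} are uniformly bounded. Therefore
\begin{equation*}
\ev{F(A)}_{s''}-\ev{F(A)}_{s'}=\int_{s'}^{s''}\beta\,\ev{\mathcal T}_s\,ds,\qquad \mathcal T=\int\omega(\tau)\int_0^1e^{i\nu\tau A}\cA\,e^{i(1-\nu)\tau A}d\nu\,d\tau .
\end{equation*}
We compare $\mathcal T$ with $f(A)\cA f(A)=\iint\hat f(\tau_1)\hat f(\tau_2)e^{i\tau_1A}\cA e^{i\tau_2A}d\tau_1d\tau_2$. Put $\cA_\sigma=e^{i\sigma A}\cA e^{-i\sigma A}$. Then
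\begin{equation*}
e^{i\tau_1A}\cA e^{i\tau_2A}=e^{i\tau A/2}\cA_\sigma e^{i\tau A/2},\qquad \tau=\tau_1+\tau_2,\quad\sigma=\tfrac12(\tau_1-\tau_2).
\end{equation*}
Both integrals are symmetric under $\sigma\to-\sigma$, so in both we may replace $\cA_\sigma$ by $\frac12(\cA_\sigma+\cA_{-\sigma})$. If we replace it by $\cA$, both become $\int\omega(\tau)e^{i\tau A/2}\cA e^{i\tau A/2}d\tau$. By Taylor's formula the difference thus involves only the double commutator $[A,[A,\cA]]$. We shall show that
\begin{equation}\label{eq:dc}
\abs{\ip u{[A,[A,\cA]]w}}\le Ch^{-1/2}\wn u\,\wn w .
\end{equation}
Given this, \eqref{eq:inv} yields $\abs{\ev{\mathcal T-f(A)\cA f(A)}_s}\le Ch^{-1/2}\wn{\psi(s)}^2$. The lemma then follows from \eqref{eq:mor} and \eqref{eq:Wlow}.

To prove \eqref{eq:dc} we split $\cA=\ell^2\sum_ji[-\Delta_j,b_j]-2\ell^2\,\bX\cdot\nabla U$. We shall use $\norm u\le h^{-1/2}\wn u$ and $\kappa^{3/2}\abs x^{-1}\le C\ell^{-5/2}$.

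\emph{The kinetic part.} Let $\cS_k^m$ be the class of operators $\sum_{\abs\alpha\le m}c_\alpha\partial^\alpha$ on $\R^3$ with $\abs{\partial^\mu c_\alpha}\le C_\mu\kappa^k\abs x^{\abs\alpha-m-\abs\mu}$ for all $\mu$. By \eqref{eq:g} and $\kappa\abs x\le1$, commutation with $b$ maps $\cS_k^m$ into $\cS_{k+1}^m$, and commutation with $g$ maps $\cS_k^m$ into $\cS_k^{m-1}$. Since $-\Delta\in\cS_0^2$, the contribution of the $j$-th electron to the double commutator lies in
\begin{equation*}
\ell^3\cS_3^2+\ell^{3/2}\cS_2^1+\cS_1^0 .
\end{equation*}
After one integration by parts the first term is bounded by $C\wn u\,\wn w$. Since $\kappa\le C/\ell$, the second is bounded by $Ch\norm u\,\wn w$ and the third by $Ch^2\norm u\norm w$.

\emph{The potential part.} Its double commutator is $8\beta^2\ell^3(\bX\cdot\nabla)^3U$. For the external potential we have $\ell^3\abs{(X\cdot\nabla)^3V}\le C\ell^3\kappa^3/\abs x\le Ch^2$. For the repulsion let $X_k(x)=(X\cdot\nabla)^kx$, so that $\abs{X_k}\le C\kappa^k\abs x$ and $\abs{\nabla X_k}\le C\kappa^k$. Then
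\begin{equation*}
\abs{X_k(x_i)-X_k(x_j)}\le C(\kappa_i+\kappa_j)^k\abs{x_i-x_j}.
\end{equation*}
Indeed, if $\abs{x_i-x_j}\le\frac12\max(\abs{x_i},\abs{x_j})$, then $\kappa$ is comparable to $\kappa_i$ on the segment from $x_i$ to $x_j$ and the mean value theorem applies. Otherwise the triangle inequality suffices. By the chain rule,
\begin{equation*}
\bigl|(\bX\cdot\nabla)^3\abs{x_i-x_j}^{-1}\bigr|\le C(\kappa_i^3+\kappa_j^3)\abs{x_i-x_j}^{-1}.
\end{equation*}
Finally, Hardy's inequality in the variable $x_i$ gives
\begin{equation*}
\ell^3\int\frac{\kappa_i^3\abs u\abs w}{\abs{x_i-x_j}}\,dx\le2\ell^3\norm{\kappa_i^{3/2}u}\,\norm{\nabla_i(\kappa_i^{3/2}w)}\le C\norm u\,\wn w .
\end{equation*}
This proves \eqref{eq:dc}.
\end{proof}

\subsection{A joint distribution of position and velocity}

The operators $Y$ and $B$ commute up to $O(h)$, so they have an approximate joint distribution. For $A=\beta B+\gamma Y+c$ we write $A(y,v)=\beta v+\gamma y+c$.

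\begin{lemma}\label{lem:joint}
For each $s$ there is a probability measure $\mu_s(dy,dv)$ on $\R^2$ such that for all admissible $A,A'$
\begin{align*}
\ev{F(A)}_s&=\int F(A(y,v))\,d\mu_s+O(h),\\
\norm{f(A')f(A)\psi(s)}^2&=\int f(A'(y,v))^2f(A(y,v))^2\,d\mu_s+O(h).
\end{align*}
Its $y$-marginal is the distribution of $Y$ convolved with a centred Gaussian of variance $h/2$.
\end{lemma}

\begin{proof}
Let $\phi(y)=(\pi h)^{-1/4}e^{-y^2/2h}$ and define
\begin{equation*}
\mu_s(I\times I')=\int_I\norm{\one_{I'}(B)\,\phi(Y-y)\psi(s)}^2\,dy .
\end{equation*}
The statement on the marginal is clear. With $Y_\tau=Y\circ\Phi_\tau$, a Gaussian integration gives
\begin{equation*}
\int e^{i(\tau v+\sigma y)}d\mu_s=\Bigl\langle\exp\Bigl(\frac{i\sigma(Y+Y_\tau)}2-\frac{h\sigma^2}4-\frac{(Y-Y_\tau)^2}{4h}\Bigr)e^{i\tau B}\Bigr\rangle_s .
\end{equation*}
By \eqref{eq:group} and \eqref{eq:flow} this equals $\ev{e^{i(\tau B+\sigma Y)}}_s+O(h(\sigma^2+\tau^2))$ for bounded $\sigma,\tau$. The first formula now follows from \eqref{eq:F}. For the same reason $e^{i\tau_1A}e^{i\tau_2A'}e^{i\tau_3A}=e^{i((\tau_1+\tau_3)A+\tau_2A')}+O(h)$ in norm for bounded $\tau_k$. Integration against $\hat f(\tau_1)\omega(\tau_2)\hat f(\tau_3)$ gives the second formula.
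\end{proof}

\subsection{Proof of the bound \eqref{eq:noreturn}}

Take $\delta=\Lambda=1$ and $\rho=r_0$. We may assume that $L$ and $T$ are large, since otherwise \eqref{eq:noreturn} is trivial for large $C$. Let $T\le t_1\le t_2$ and $m\ge1$, and put
\begin{equation*}
\ell=t_2^{2/3},\qquad\sigma=t_1/t_2,\qquad\varepsilon=m^{-1/2}+t_2^{-1/6}.
\end{equation*}
Note that $h^{1/2}=t_2^{-1/6}$ and $\abs x_1/\ell-4N\le Y\le\abs x_1/\ell$.

First let $A=m^{-1/2}(sB-Y+m)$ on $[0,\sigma]$. Since $\PP_0(Y>m/2)\le2M/m$, we have $\ev{F(A)}_0\ge1-C\varepsilon$. By Lemma~\ref{lem:mono} and \eqref{eq:Wlow} the same bound holds at time $\sigma$. As $F\le\frac12$ on the negative half-line, Lemma~\ref{lem:joint} gives
\begin{equation}\label{eq:out}
\mu_\sigma(\sigma v<y-m)\le C\varepsilon .
\end{equation}
Next fix $y_0\in\R$, put $y_1=(y_0-m)/\sigma-m$, and let $A=m^{-1/2}(Y+(1-s)B-y_1)$ on $[\sigma,1]$. If $y\ge y_0$ and $\sigma v\ge y-m$, then $y+(1-\sigma)v\ge y_1+m$. So \eqref{eq:out} and Lemma~\ref{lem:joint} imply
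\begin{equation*}
\ev{F(A)}_\sigma\ge\mu_\sigma(y\ge y_0)-C\varepsilon\ge\PP_\sigma(Y>y_0+1)-C\varepsilon .
\end{equation*}
On the other hand $\ev{F(A)}_1\le\PP_1(Y>y_1-m)+C\varepsilon$, and $y_1-m\ge(y_0-3m)/\sigma$. Lemma~\ref{lem:mono} connects the two bounds. In terms of $q(t,u)=\PP_{\psi(t)}(\abs x_1>ut)$, and with $y_0$ defined by $ut_1=\ell(y_0+1+4N)$, the result is
\begin{equation*}
q\bigl(t_2,\,u-(4N+4)\,m\,t_2^{2/3}/t_1\bigr)\ge q(t_1,u)-C\bigl(m^{-1/2}+t_2^{-1/6}\bigr).
\end{equation*}
Apply this successively to the intervals $[2^kT,\min(2^{k+1}T,t)]$, $k=0,1,\dots$, with $m=2^{k/6}m_0$. All the losses form geometric series, and we obtain
\begin{equation*}
q\bigl(t,\,u-C_1m_0T^{-1/3}\bigr)\ge q(T,u)-C\bigl(m_0^{-1/2}+T^{-1/6}\bigr)
\end{equation*}
with $C_1$ depending only on $N$. The choice $u=LT^{-1/3}$, $m_0=L/(2C_1)$ gives \eqref{eq:noreturn}. \qed

\section{Proof of Theorem \ref{thm}{\rm (ii)}}\label{sec:ii}

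From now on $\ell=\eta^{-2/3}$, and $\ev{\,\cdot\,}_s$ and $\PP_s$ refer to $\psi_\eta(s)$. The energy $e_\eta(s)=\ev{H_N(s)}_s$ satisfies $e_\eta'=\ev{H_N'(s)}_s$, and $\pm H_N'\le C(H_N+C)$. By Gronwall's lemma $\norm{\nabla\psi_\eta(s)}$ is bounded uniformly in $s$ and $\eta$. The eigenvector $\Psi_0$ decays exponentially, because $\lambda(0)$ lies below the essential spectrum. So Section~\ref{sec:i} applies with $M$ independent of $\eta$.

We use the standard adiabatic theorem \cite[Chapter 2]{T} in the following form. Suppose that on a compact time interval a bounded part of $\sigma(H_N(s))$ is separated from the rest by a gap, and let $\Pi(s)$ be its spectral projection. Then $\norm{\Pi(s)\psi_\eta(s)}$ varies by $O(\eta)$ on that interval. In particular, if $P_\lambda(s)$ is the eigenprojection of $\lambda(s)$, then
\begin{equation}\label{eq:before}
\norm{(1-P_\lambda(s))\psi_\eta(s)}\to0\qquad\text{for }s<s_c .
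\end{equation}

\subsection{The electrons which stay at finite distance}

For $\rho\ge2r_0$ choose smooth functions with $\chi_0^2+\chi_1^2=1$ on $\R^3$, $\chi_0=1$ for $\abs x\le\rho/2$, $\chi_0=0$ for $\abs x\ge\rho$, and $\abs{\nabla\chi_k}\le C/\rho$. Define operators on $\cH_n$ by
\begin{equation*}
G_n^\eta(s)=\binom Nn\tr_{n+1,\dots,N}|\psi_n\rangle\langle\psi_n|,\qquad\psi_n=\prod_{j\le n}\chi_0(x_j)\prod_{j>n}\chi_1(x_j)\,\psi_\eta(s).
\end{equation*}
Then $\sum_{n=0}^N\tr G_n^\eta=1$ and $\tr(1-\Delta)G_n^\eta\le C$. Apply the IMS formula \cite{CFKS} and drop the kinetic energy of the outer electrons and all repulsions involving them. This gives
\begin{equation}\label{eq:ims}
e_\eta\ge\sum_n\tr H_nG_n^\eta-C/\rho,\qquad e_\eta'=\sum_n\tr H_n'G_n^\eta+O(1/\rho).
\end{equation}
Let $\Omega_n$ be the set of configurations with $n$ electrons in $\abs x\le\rho/2$ and the others in $\abs x\ge2\rho^2$. In the next lemma, weak convergence of functions of $s$ means weak-$*$ convergence in $L^\infty([0,1])$.

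\begin{lemma}\label{lem:limit}
Every sequence $\eta\downarrow0$ has a subsequence for which there are radii $\rho=\rho(\eta)\to\infty$ with $\rho\le\ell^{1/4}$, and trace class operators $G_n(s)\ge0$ on $\cH_n$, such that the following holds.
\begin{enumerate}
\item[{\rm (a)}] $\sum_n\tr G_n(s)=1$ a.e., and $\PP_s(\Omega_n)\to\tr G_n(s)$ weakly. If $K(s)$ is a norm continuous family of compact operators on $\cH_N$, then $\ev{K(s)}_s\to\tr K(s)G_N(s)$ weakly.
\item[{\rm (b)}] $e_\eta$ converges uniformly to a Lipschitz function $e$, and almost everywhere $e\ge\sum_n\tr H_nG_n$ and $e'=\sum_n\tr H_n'G_n$.
\item[{\rm (c)}] For a.e.\ $s$, each $G_n(s)$ is a sum $\sum_kp_k|\varphi_k\rangle\langle\varphi_k|$ with $p_k>0$ and orthonormal eigenvectors $\varphi_k$ of $H_n(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_\eta(I)=\int_0^1\sum_j\PP_s(\abs{x_j}\in I)\,ds$. Along a subsequence $\nu_\eta([0,r])$ converges for every integer $r$. The limits increase with $r$ to some $\nu_\infty\le N$. Let $\rho\to\infty$ so slowly that $\rho\le\ell^{1/4}$ and $\nu_\eta([0,2\rho^2])\to\nu_\infty$. Then
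\begin{equation}\label{eq:tight}
\lim_{r\to\infty}\limsup_{\eta\downarrow0}\nu_\eta\bigl((r,2\rho^2]\bigr)=0 .
\end{equation}
In particular $\PP_s(\Omega_n)-\tr G_n^\eta(s)\to0$ in $L^1([0,1])$.

Along a further subsequence $e_\eta$ converges uniformly, and $G_n^\eta$ has a weak-$*$ limit $G_n$ in the dual of the space of integrable functions with values in the compact operators. By \eqref{eq:tight}, the kinetic energy bound and Rellich's theorem, for each $\varepsilon>0$ there is a projection $\Pi$ of finite rank with $\limsup_\eta\int_0^1\tr(1-\Pi)G_n^\eta\,ds<\varepsilon$. Hence $\tr KG_n^\eta\to\tr KG_n$ weakly for every norm continuous family $K(s)$ of \emph{bounded} operators. Part (a) follows, since $\prod_j\chi_0(x_j)$ tends strongly to the identity.

For (b) we pass to the limit in \eqref{eq:ims}. In the inequality we approximate $H_n$ from below by bounded functions of $H_n$. In the identity we approximate $\partial_sV$ by bounded potentials, up to an arbitrarily small form bound relative to $1-\Delta$.

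For (c) let $u,w\in\cH_n\cap C_0^\infty$ and $K=\binom Nn|u\rangle\langle w|\otimes\prod_{j>n}\chi_1(x_j)^2$. For large $\rho$ we have $\ev K_s=\ip w{G_n^\eta u}$. On the support of $K$ the interaction between the first $n$ electrons and the others is $O(1/\rho)$. The commutator of $-\Delta_j$ with $\chi_1(x_j)^2$ is $O(1/\rho)$ as a form on $H^1$. Therefore
\begin{equation*}
\eta\frac d{ds}\ip w{G_n^\eta u}=i\bigl(\ip w{G_n^\eta H_nu}-\ip{H_nw}{G_n^\eta u}\bigr)+O(1/\rho).
\end{equation*}
The left side tends to zero as a distribution in $s$. Letting $u,w$ run through a countable core, we find that $G_n(s)$ commutes with $H_n(s)$ for a.e.\ $s$. The eigenspaces of $G_n(s)$ with nonzero eigenvalue are then finite dimensional and invariant under $H_n(s)$. This gives (c).
\end{proof}

\begin{lemma}\label{lem:energy}
Take a subsequence as in Lemma~\emph{\ref{lem:limit}}. Let Assumption~\emph{\ref{ass:dive}(b)} hold on $[s_c,s_2]$. Suppose that for a.e.\ $s\in(s_c,s_2)$ all eigenvalues of $H_N(s)$ which occur in $G_N(s)$ are at least $E(s)+\Gamma$. Then $e=E$ on $[s_c,s_2]$, and $\tr G_{N-1}=1$ a.e.\ on this interval.
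\end{lemma}

\begin{proof}
For a.e.\ $s<s_c$ we have $\tr P_\lambda G_N=1$ by \eqref{eq:before}. Hence $e'=\lambda'$ by the Hellmann--Feynman formula, and so $e(s_c)=E(s_c)$.

Let $s\in(s_c,s_2)$ be a point at which the Lipschitz function $E$ is differentiable and the above a.e.\ statements hold. Let $\varphi_k$ be one of the eigenvectors in Lemma~\ref{lem:limit}(c), belonging to $H_n(s)$ with eigenvalue $\lambda_k$. For $n\le N-2$ we have $E_n\ge E_{N-2}\ge E+\Gamma$. So either $\varphi_k$ is a ground state of the ion, or $\lambda_k\ge E+\Gamma$.

In the first case the function $s'\mapsto\ip{\varphi_k}{H_{N-1}(s')\varphi_k}-E(s')$ is nonnegative and vanishes at $s$. Hence $\ip{\varphi_k}{H_{N-1}'\varphi_k}=E'$. In the second case
\begin{equation*}
\abs{\ip{\varphi_k}{H_n'\varphi_k}-E'}\le C(1+\abs{\lambda_k})\le C'(\lambda_k-E).
\end{equation*}
Summing over all $n$ and $k$ and using Lemma~\ref{lem:limit}(b), we get
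\begin{equation*}
(e-E)'\le C'\sum p_k(\lambda_k-E),\qquad 0\le\sum p_k(\lambda_k-E)\le e-E .
\end{equation*}
By Gronwall's lemma $e=E$. Then all the $\lambda_k$ equal $E$, so only ground states of the ion occur.
\end{proof}

Let us check that the lemma applies with $s_2=s_1$. By Assumption~\ref{ass:dive}(c) and the continuity of discrete eigenvalues, $H_N(s)$ has no spectrum in $(E(s)-\Gamma,E(s))$ for any $s\in[s_c,s_1]$. So for $s_0<s_c$ close to $s_c$ the number $E(s)-\Gamma/2$ lies in the resolvent set for all $s\in[s_0,s_1]$, and $\lambda(s_0)>E(s_0)-\Gamma/2$. Let $\Pi(s)$ be the finite rank spectral projection below $E(s)-\Gamma/2$. The adiabatic theorem and \eqref{eq:before} give $\Pi(s)\psi_\eta(s)\to0$, hence $\tr\Pi G_N=0$ a.e.\ on $[s_0,s_1]$. By Assumption~\ref{ass:dive}(c) the remaining eigenvalues are at least $E+\Gamma$. Lemma~\ref{lem:energy} now shows that, along the subsequence,
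\begin{equation}\label{eq:oneout}
\int_{s_c}^{s_1}\bigl(1-\PP_s(\Omega_{N-1})\bigr)\,ds\to0 .
\end{equation}

\subsection{Passing the point of no return}

By \eqref{eq:oneout} one electron leaves every fixed ball, but we have no rate. The following proposition upgrades this to a distance much larger than $\ell$. In classical terms the argument is as follows. If the velocity stayed bounded on the scale $\ell$, then at time $s_c+\sigma$ the distance would be $O(\sigma)$. The repulsive charge is at least of order $\sigma$, so the acceleration would be at least of order $1/\sigma$, which is not integrable.

By Assumption~\ref{ass:dive}(d) we may decrease $s_1$ so that for some $c>0$
\begin{equation}\label{eq:charge}
N-1-Z(s)\ge c\,(s-s_c)\qquad\text{on }[s_c,s_1].
\end{equation}

\begin{proposition}\label{prop:escape}
For all $s_*\in(s_c,s_1]$ and $L>0$ we have $\PP_{s_*}(\abs x_1\le L\ell)\to0$ as $\eta\downarrow0$.
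\end{proposition}

\begin{proof}
Suppose that this probability is at least $\alpha>0$ along a sequence. Pass to a subsequence as in Lemma~\ref{lem:limit}. Put $\sigma_*=s_*-s_c$ and fix $\delta<\sigma_*/2$. We use the operators of Section~\ref{sec:i} with this $\delta$ and with $\rho=\rho(\eta)$. Below, $o(1)$ refers to $\eta\downarrow0$ at fixed $\delta$ and is uniform in time. Positive constants $c,c'$ do not depend on $\delta$.

\emph{Step 1: the force.} Let $\Omega'$ be the set where $N-1$ electrons lie in $\abs x\le\rho$ and the last one is at a distance $r\ge\rho^2$. On $\Omega'$ only the last electron is in the support of $g$, and \eqref{eq:W} gives
\begin{equation*}
W=\frac{2\ell^2}{R^2+r^2}\bigl(N-1-Z(s)+O(1/\rho)\bigr).
\end{equation*}
Moreover $r/\ell\le Y+4\delta$ by \eqref{eq:g}. Together with \eqref{eq:Wlow} and \eqref{eq:charge} this shows that for $s\in[s_c,s_1]$ and all $x$
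\begin{equation*}
W\ge c\,\frac{s-s_c}{(Y+\delta)^2}-\frac C{\delta^2}\Bigl(\frac1\rho+1-\one_{\Omega'}\Bigr).
\end{equation*}
By \eqref{eq:flow} the flow $\Phi_\tau$ maps $\Omega_{N-1}$ into $\Omega'$ for bounded $\tau$. So \eqref{eq:group} implies
\begin{equation*}
\norm{(1-\one_{\Omega'})f(A)\psi_\eta(s)}^2\le C\bigl(1-\PP_s(\Omega_{N-1})\bigr).
\end{equation*}
In view of \eqref{eq:oneout}, Lemma~\ref{lem:mono} therefore takes the following form for $s_c\le s'<s''\le s_*$:
\begin{equation}\label{eq:gain}
\ev{F(A)}_{s''}-\ev{F(A)}_{s'}\ge c\int_{s'}^{s''}\beta(s)(s-s_c)\,\norm{(Y+\delta)^{-1}f(A)\psi_\eta(s)}^2ds-o(1).
\end{equation}

\emph{Step 2: the state is outgoing.} Let $s_0\in[s_c-\delta,s_c)$ be positive, let $\varepsilon>0$, and put $A=\varepsilon^{-1}((s-s_0)B-Y+\delta)$. By \eqref{eq:before}, $Y$ tends to zero in probability at time $s_0$. Hence $\ev{F(A)}_{s_0}\to F(\delta/\varepsilon)$. Use Lemma~\ref{lem:mono} with \eqref{eq:Wlow} on $[s_0,s_c]$, and \eqref{eq:gain} afterwards. For $s\in[s_c,s_*]$ we obtain
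\begin{equation*}
\ev{F(A)}_s\ge F(\delta/\varepsilon)-C_0\norm f_\infty^2\frac{(s_c-s_0)^2}{\varepsilon\delta^2}-o(1).
\end{equation*}
Choose first $\varepsilon$ and then $s_0$ so that the right side is at least $1-\alpha/16-o(1)$. By Lemma~\ref{lem:joint},
\begin{equation}\label{eq:ev1}
\mu_s\bigl((s-s_0)v<y-\delta\bigr)\le\alpha/8+o(1).
\end{equation}

\emph{Step 3: a part of the state is slow.} Let $Y_*=Y+(s_*-s)B$ and $y_*=y+(s_*-s)v$. Since $\PP_{s_*}(Y\le L)\ge\alpha$, we have $\ev{1-F(Y_*-L)}_{s_*}\ge\alpha/2$. By \eqref{eq:gain} the same holds up to $o(1)$ at all times $s\in[s_c,s_*]$. Fix $K\ge3$ with $1-F(K-L)\le\alpha/8$; it does not depend on $\delta$. Then
\begin{equation}\label{eq:ev2}
\mu_s(y_*\le K)\ge3\alpha/8-o(1).
\end{equation}
Also $\mu_s(y<-\delta)=o(1)$, since $Y\ge0$. With \eqref{eq:ev1} and \eqref{eq:ev2} we conclude that the three inequalities
\begin{equation*}
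y\ge-\delta,\qquad(s-s_0)v\ge y-\delta,\qquad y_*\le K
\end{equation*}
hold simultaneously with $\mu_s$-probability at least $\alpha/4-o(1)$.

Now let $\sigma=s-s_c\in[\delta,\sigma_*/2]$, so that $\sigma\le s-s_0\le2\sigma$. The first two inequalities give $v\ge-2$ and hence $y_*\ge-3$. The first and the third give $v\le2(K+1)/\sigma_*$. The second then gives $y\le K_1\sigma$ with $K_1=1+4(K+1)/\sigma_*$. Thus
\begin{equation}\label{eq:slow}
\mu_s\bigl(\abs{y_*}\le K,\ \abs y\le K_1\sigma\bigr)\ge\alpha/4-o(1).
\end{equation}

\emph{Step 4: the contradiction.} Let $A=Y_*/K$ and $A'=Y/(K_1\sigma)$. Since $f$ is a Schwartz function and $\delta\le\sigma$, we have $(Y+\delta)^{-1}\ge c\,\sigma^{-1}\abs{f(A')}$. Since $f$ is positive on $[-1,1]$, Lemma~\ref{lem:joint} and \eqref{eq:slow} give $\norm{f(A')f(A)\psi_\eta(s)}^2\ge c-o(1)$. Insert these bounds in \eqref{eq:gain} on $[s_c+\delta,s_c+\sigma_*/2]$, where $\beta\ge\sigma_*/(2K)$. The left side of \eqref{eq:gain} is at most one. In the limit $\eta\downarrow0$ we get
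\begin{equation*}
1\ge c'\int_\delta^{\sigma_*/2}\frac{d\sigma}\sigma .
\end{equation*}
As $c'$ does not depend on $\delta$, this is false for small $\delta$.
\end{proof}

\subsection{Proof of the limits \eqref{eq:main}}

Fix $s\in(s_c,1]$, and put $s_*=\min(s,s_1)$ and $T=s_*/\eta$. We freeze the Hamiltonian at the macroscopic time $s$. That is, we apply part (i) with $\varsigma(t)=\min(\eta t,s)$ and $\psi(0)=\Psi_0$. The energy is constant for $t\ge s/\eta$, so $M$ is still independent of $\eta$. By Proposition~\ref{prop:escape}, for every $L\ge1$,
\begin{equation}\label{eq:forever}
\liminf_{\eta\downarrow0}\ \inf_{t\ge T}\ \PP_{\psi(t)}\bigl(\abs x_1>\tfrac12LT^{-1/3}t\bigr)\ge1-CL^{-1/2}.
\end{equation}
Taking $t=s/\eta$ and letting $L\to\infty$ gives the first limit in \eqref{eq:main}.

For the second limit fix $\eta$ and let $t\to\infty$. The orbit of $P_{\rm pp}(s)\psi_\eta(s)$ under $e^{-itH_N(s)}$ is precompact. Its norm in the region $\abs x_1>\frac12LT^{-1/3}t$ therefore tends to zero. So the infimum in \eqref{eq:forever} is at most $1-\norm{P_{\rm pp}(s)\psi_\eta(s)}^2$. Hence $\limsup_\eta\norm{P_{\rm pp}(s)\psi_\eta(s)}^2\le CL^{-1/2}$ for every $L$. \qed

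\section{Proof of Theorem \ref{thm}{\rm (iii)}}\label{sec:iii}

Take any subsequence as in Lemma~\ref{lem:limit}. By \eqref{eq:main} we have $\PP_s(\Omega_N)\to0$ for $s>s_c$, so $G_N(s)=0$ for a.e.\ $s>s_c$. Thus Lemma~\ref{lem:energy} applies on $[s_c,s_2]$. Since the subsequence was arbitrary, $e_\eta(s)\to E(s)$ for every $s$ in this interval.

Now fix $s\in(s_c,s_2]$ and use \eqref{eq:ims} with $\rho=2L\ell$. By \eqref{eq:main} we have $\tr G_N^\eta(s)\to0$, and $H_N$ is bounded below. Therefore
\begin{equation*}
o(1)=e_\eta(s)-E(s)\ge\Gamma\tr(1-P_{\rm ion})G_{N-1}^\eta+\Gamma\sum_{n\le N-2}\tr G_n^\eta-o(1).
\end{equation*}
It follows that $\tr P_{\rm ion}G_{N-1}^\eta\to1$. Since $P_{\rm ion}$ has finite rank, $P_{\rm ion}\prod_{j<N}\chi_0(x_j)\to P_{\rm ion}$ in norm. As $\abs{\chi_1}\le\one_{\{\abs x>L\ell\}}$, the lower limit of the expression in \eqref{eq:ion} is at least one.

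Similarly, the expression in \eqref{eq:ion} is at most $o(1)$ plus $N$ times the probability that the $N$-th electron is the only one outside $\abs x\le L\ell$. By symmetry this product is at most one. \qed

\section{Proof of Theorem \ref{thm}{\rm (iv)}}\label{sec:iv}

We work on the full spaces $L^2(\R^{3n})$. This does not change the $E_n(s)$. Any ground state is then simple and can be chosen continuous and strictly positive \cite{Si}. So the isolated eigenvalue $E(s_c)$ of the ion is simple, and for $s$ near $s_c$ the rest of its spectrum lies above $E(s)+\Gamma$ for some $\Gamma>0$. This is Assumption~\ref{ass:dive}(b). It also shows that $E(s)$ is the only threshold of $H_N(s)$ below $E(s)+\Gamma$.

By hypothesis $H_N(s)$ has no eigenvalue in $(-\infty,E(s)]$ for a.e.\ $s$ slightly larger than $s_c$. By continuity $E_N(s_c)=E(s_c)$. If Assumption~\ref{ass:dive}(c) fails for every choice of $s_1$ and of the gap, then there are normalized $\psi_k$ with
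\begin{equation}\label{eq:emb}
H_N(s_k)\psi_k=\lambda_k\psi_k,\qquad s_k\downarrow s_c,\qquad 0<\lambda_k-E(s_k)\to0 .
\end{equation}
The next two lemmas show that this is impossible. We write $\ev x=(1+\abs x^2)^{1/2}$ and $D=\frac12(x\cdot p+p\cdot x)$ on $\R^{3N}$. We use two standard facts, whose hypotheses follow from Assumption~\ref{ass:V}; see also \cite[Chapter 4]{CFKS}.
\begin{itemize}
\item Froese and Herbst \cite{FH}: if $H_N\psi=\lambda\psi$ with $0\ne\psi\in L^2$, then $\sup\{\lambda+a^2: a\ge0,\ e^{a\abs x}\psi\in L^2\}$ is a threshold or $+\infty$.
\item The Mourre estimate \cite{PSS}: every real number which is not a threshold lies in an open interval $I$ with $\one_I(H_N)\,i[H_N,D]\,\one_I(H_N)\ge c\,\one_I(H_N)+K$, where $c>0$ and $K$ is compact.
\end{itemize}

\begin{lemma}
If \eqref{eq:emb} holds, then $H_N(s_c)$ has a ground state $\psi$ with $e^{a\ev x}\psi\in L^2$ for some $a>0$.
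\end{lemma}

\begin{proof}
We follow the computation of \cite{FH}, keeping track of uniformity. Let $a^2=\Gamma/8$. Since $\lambda_k>E(s_k)$, the Froese--Herbst theorem gives $e^{2a\ev x}\psi_k\in L^2$ for large $k$. If $\norm{e^{a\ev x}\psi_k}$ is bounded, then a subsequence of $\psi_k$ converges in norm to the required ground state.

Otherwise we may assume that $\phi_k=e^{a\ev x}\psi_k/\norm{e^{a\ev x}\psi_k}$ tends to zero in $L^2_{\rm loc}$. With $w=a/\ev x$ we have
\begin{equation}\label{eq:conj}
(H_N(s_k)-\lambda_k)\phi_k=w^2\abs x^2\phi_k-i(wD+Dw)\phi_k .
\end{equation}
So $\phi_k$ is bounded in $H^2$ and tends to zero in $H^1_{\rm loc}$. From \eqref{eq:conj} one computes
\begin{equation*}
\ip{\phi_k}{i[H_N(s_k),D]\phi_k}=-4\norm{w^{1/2}D\phi_k}^2+\ip{\phi_k}{\bigl((x\cdot\nabla)^2w-x\cdot\nabla(w^2\abs x^2)\bigr)\phi_k}.
\end{equation*}
The function in the last term vanishes at infinity, so this term tends to zero. By Assumption~\ref{ass:V}, $i[H_N(s),D]$ is continuous in $s$ as a form on $H^2$. Hence $\norm{w^{1/2}D\phi_k}$ is bounded and
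\begin{equation}\label{eq:neg}
\limsup_k\,\ip{\phi_k}{i[H_N(s_c),D]\phi_k}\le0 .
\end{equation}
Since $w$ vanishes at infinity, it follows that $wD\phi_k\to0$. Then \eqref{eq:conj} gives $(H_N(s_c)-E(s_c)-a^2)\phi_k\to0$. But $E(s_c)+a^2$ is not a threshold and $\phi_k$ tends weakly to zero. So the Mourre estimate contradicts \eqref{eq:neg}.
\end{proof}

\begin{lemma}
A ground state $\psi$ of $H_N(s_c)$ with energy $E(s_c)$ cannot satisfy $e^{a\ev x}\psi\in L^2$ with $a>0$.
\end{lemma}

\begin{proof}
Take $\psi>0$, and let $0<\varepsilon<a$. Choose real normalized functions $\varphi\in C_0^\infty(\R^{3N-3})$ and $\chi\in C_0^\infty(\R^3)$ with $\ip\varphi{(H_{N-1}-E)\varphi}+\norm{\nabla\chi}^2<\varepsilon^2$. Put $u_y=\varphi\otimes\chi(\cdot-y)$ for $y\in\R^3$. For large $\abs y$ the ground state representation gives
\begin{equation*}
\norm{\nabla u_y-u_y\nabla\log\psi}^2=\ip{u_y}{(H_N-E)u_y}\le\varepsilon^2 .
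\end{equation*}
Let $m(y)=\int u_y^2\log\psi\,dx$. Since $\int u_y\nabla_Nu_y\,dx=0$, we have
\begin{equation*}
\nabla m(y)=\int u_y\,(u_y\nabla_N\log\psi-\nabla_Nu_y)\,dx .
\end{equation*}
So $\abs{\nabla m}\le\varepsilon$ for large $\abs y$, and $m(y)\ge-\varepsilon\abs y-C$. If $e^{a\ev x}\psi\in L^2$, Jensen's inequality gives $e^{2m(y)}\le\int u_y^2\psi^2dx\le Ce^{-2a\abs y}$. This contradicts $\varepsilon<a$.
\end{proof}

It remains to treat the two-electron atom, whose singlet sector is the symmetric case. By scaling, $Z^{-2}H_2$ is unitarily equivalent to
\begin{equation*}
-\Delta-\abs{x_1}^{-1}-\abs{x_2}^{-1}+Z^{-1}\abs{x_1-x_2}^{-1}.
\end{equation*}
This operator has the threshold $-\frac14$, and its quadratic form is strictly decreasing in $Z$. So there is a number $Z_c$ such that $H_2$ has a simple isolated ground state for $Z>Z_c$ and no ground state for $Z<Z_c$. One has $\frac12\le Z_c<1$ by \cite{Li} and \cite{Be}. Thus Assumption~\ref{ass:dive}(a) and (d) hold, and (b) and (c) hold by what we have just proved. The ion is hydrogenic with gap $3Z(s)^2/16$, so part (iii) applies with $s_2=1$. \qed

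\section{Proof of Theorem \ref{thm}{\rm (v)}}\label{sec:v}

Let $s_c=\frac13$ and $Z(s)=(s_c-s)^3$ on $[0,\frac23]$. The continuation to $[\frac23,1]$ is chosen below. The operator $H=-\Delta-Z/\abs x$ has no eigenvalues for $Z<0$, so Assumption~\ref{ass:dive}(a)--(c) holds. Recall that $h=\eta^{1/3}$ and $\ell=h^{-2}$. We show that the electron stays on the scale $\ell$ and then capture it.

\emph{Approaching the threshold.} For $Z>0$ let $\varphi_Z$ be the positive normalized ground state. Let $\xi_Z$ be the solution of $(H+Z^2/4)\xi_Z=\partial_Z\varphi_Z$ which is orthogonal to $\varphi_Z$. By scaling, $\norm{\xi_Z}=CZ^{-3}$ and $\norm{\partial_Z\xi_Z}=C'Z^{-4}$. Up to the dynamical phase, $\varphi_Z+i\eta Z'\xi_Z$ solves \eqref{eq:ad} with the error $\eta^2\partial_s(Z'\xi_Z)$. So at time $s_c-\sigma$ the vector $\psi_\eta$ differs from $\varphi_Z$, up to a phase, by $O(\eta\sigma^{-7})$. At $\sigma_0=\eta^{1/9}$ this error is $O(\eta^{2/9})$, and $Z=h$. We may therefore replace $\psi_\eta$ by the solution $\psi$ which equals $\varphi_h$ at time $s_c-\sigma_0$.

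The energy $e$ of $\psi$ satisfies $e'=-Z'\ev{\abs x^{-1}}$, and $\ev{\abs x^{-1}}\le\norm{\nabla\psi}$. Let $M_1$ be the maximum of $\norm{\nabla\psi}$ on $[s_c-\sigma_0,s_c]$. On this interval $e\le hM_1$ and $\norm{\nabla\psi}^2=e+Z\ev{\abs x^{-1}}\le2hM_1$. Hence $M_1\le2h$.

\emph{The repulsive phase.} On $[s_c,\frac23]$ put $Q=-Z\ge0$. The energy $e=\norm{\nabla\psi}^2+Q\ev{\abs x^{-1}}$ increases to $e_*=e(\frac23)$. Use the virial identity with the convex weight $(\abs x^2+\varepsilon^2)^{1/2}$, whose bi-Laplacian is negative, and let $\varepsilon\to0$. This gives $\int Q\ev{\abs x^{-2}}\,ds\le C\eta\,e_*^{1/2}$. Since $Q'^2/Q$ is bounded, the Cauchy--Schwarz inequality yields
\begin{equation*}
e_*\le4h^2+\int Q'\ev{\abs x^{-1}}\,ds\le4h^2+Ch^{3/2}e_*^{1/4}.
\end{equation*}
Hence $e_*\le Ch^2$. Also $\eta\frac d{ds}\norm{x\psi}\le2\norm{\nabla\psi}\le Ch$ on $[s_c-\sigma_0,\frac23]$, and $\norm{x\varphi_h}=C/h$. So at $s=\frac23$
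\begin{equation}\label{eq:scale}
h^{-2}\norm{\nabla\psi}^2+\ell^{-2}\norm{x\psi}^2+\ell\,\ev{\abs x^{-1}}\le C_2
\end{equation}
with $C_2$ independent of $\eta$.

\emph{Recapture.} In the variable $y=x/\ell$ the equation reads $ih\partial_s\psi=\ell H\psi$, where $\ell H=-h^2\Delta_y-Z/\abs y$. We use semiclassical measures \cite{LP}. Let
\begin{equation*}
\mathcal K_r=\{(y,\xi):\abs\xi^2+\abs y^2+\abs y^{-1}\le r\}.
\end{equation*}
This is a compact subset of $\{y\ne0\}$. By \eqref{eq:scale} every semiclassical measure of $\psi(\frac23)$ is a probability measure which gives mass at least $\frac12$ to $\mathcal K_{2C_2}$.

Choose $Z_1\ge1$ so large that $\mathfrak h=\abs\xi^2-Z_1/\abs y$ is negative on $\mathcal K_{4C_2}$. Choose $\tau\in(0,\frac13)$ so small that classical trajectories starting in $\mathcal K_{2C_2}$ stay in $\mathcal K_{4C_2}$ for a time $\tau$ whenever $\abs Z\le Z_1$. Continue $Z$ smoothly with $\abs Z\le Z_1$, and with $Z=Z_1$ on $[\frac23+\tau,1]$. In the region $y\ne0$ the potential is smooth, and semiclassical measures are transported by the classical flow. So at time $\frac23+\tau$ they give mass at least $\frac12$ to $\mathcal K_{4C_2}$.

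Let $a\in C_0^\infty(\{y\ne0,\ \mathfrak h<0\})$ with $0\le a\le1$ and $a=1$ on $\mathcal K_{4C_2}$, and write ${\rm Op}(a)=a(y,-ih\nabla_y)$. For $Z=Z_1$ and nonreal $z$ the symbol calculus gives $(\ell H-z){\rm Op}(a/(\mathfrak h-z))={\rm Op}(a)+O(h)$. By the Stone--Weierstrass theorem it follows that $\chi(\ell H){\rm Op}(a)={\rm Op}(\chi(\mathfrak h)a)+o(1)$ in norm for every continuous $\chi$ of compact support. Take $0\le\chi\le1$ supported in $(-\infty,0)$, with $\chi(\mathfrak h)=1$ on the support of $a$. At time $\frac23+\tau$ we obtain
\begin{equation*}
\liminf_{\eta\downarrow0}\norm{\one_{(-\infty,0)}(H)\psi}^2\ge\liminf_{\eta\downarrow0}\norm{{\rm Op}(a)^*\psi}^2\ge\tfrac12 .
\end{equation*}
The Hamiltonian is constant afterwards, and its negative spectrum is pure point. \qed

\section{Outlook}\label{sec:out}

Three questions are not answered here.
\begin{enumerate}
\item If $Z(s)=N-1$ on a whole interval, as for a singly negative ion with moving nuclei, then the outgoing electron feels no Coulomb force. The relevant length should then be $\eta^{-1/2}$, and the argument of Proposition~\ref{prop:escape} does not apply.
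\item If the ion itself loses electrons later on, Theorem~\ref{thm}(ii) still shows that the $N$-electron system never re-forms. It does not show that each of the emitted electrons stays away. For that one must exclude that a collision between outgoing electrons sends one of them back.
\item Lemma~\ref{lem:limit} is a compactness statement, so we obtain no rate in \eqref{eq:main}. For $Z(s_c)<N-1$ the electron has to tunnel through a Coulomb barrier, and we expect that its energy tends to zero only logarithmically in $\eta$.
\end{enumerate}

\end{document}
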